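\documentclass{article}
\usepackage[british]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{example}[proposition]{Example}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\AAA}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\X}{\times}
\newcommand{\OX}{\otimes}
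\newcommand{\RGc}{R\Gamma_c}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\limp}{\operatorname{lim}_{+}}
\newcommand{\limm}{\operatorname{lim}_{-}}

\title{The Fourier Transform and Characteristic Cycles of Arbitrary $\ell$-adic Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhou proved in 2024 that a monodromic $\ell$-adic sheaf on a vector space has the same characteristic cycle as its Fourier transform. We show that, for an arbitrary sheaf on a vector bundle, the two cycles are joined by a canonical finite chain of degenerations under a torus. We deduce exactly which perverse sheaves have the two cycles equal.
\end{abstract}

\section{Introduction}
Let $V$ be a vector space of dimension $d$ over an algebraically closed field $k$ of characteristic $p>0$, with dual $V'$. Both $T^*V$ and $T^*V'$ are $V\X V'$, with coordinates $(v,\eta)$. So one can compare the characteristic cycle $CC$ and the singular support $SS$ of an $\ell$-adic sheaf $\CF$ on $V$ with those of its Fourier transform $F\CF$. Call $\CF$ \underline{monodromic} when its cohomology sheaves restrict to tame local systems on the $\Gm$-orbits. A theorem of Brylinski and Malgrange on D-modules \cite[7.25]{Bry} has the following \'etale version.

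\begin{theorem}[Zhou, {\cite[1.2]{Zho}}]\label{thm_zhou}
A monodromic sheaf $\CF$ on $V$ satisfies $CC(\CF)=CC(F\CF)$ and $SS(\CF)=SS(F\CF)$.
\end{theorem}

In general $CC(F\CF)$ is not even determined by $CC(\CF)$. On the line, with $p$ odd, $\Lambda[1]$ and the Artin--Schreier sheaf $\CL(v^2)[1]$ both have cycle $\{\eta=0\}$. Their transforms have cycles $\{\eta=0\}$ and $\{v=0\}$ respectively. In the second case, the two axes are the two limits under scaling of the line $\{\eta=-2v\}$. Our main theorem says that a picture of this kind holds for every sheaf, and over any smooth base.

Let $E$ be a vector bundle of rank $d$ on a smooth connected variety $X$, with dual $E'$. We use the canonical isomorphism $T^*E\cong T^*E'$ of \cite[\S5.5]{KS}. In a local trivialisation it is $(x,v;\xi,\eta)\mapsto(x,\eta;\xi,-v)$.\footnote{When $X$ is a point, the sign has no effect on $CC(F\CF)$, which is conic in $v$.} The dilations of the two cotangent bundles give an action of $T=\Gm^2$:
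\[(\sigma,\tau)\cdot(x,v;\xi,\eta)=(x,\sigma v;\sigma\tau\xi,\tau\eta).\]
A $T$-stable cycle or subset is called \underline{biconic}. For a cycle $C$ we define, by specialisation of cycles,
\[\limp C=\lim_{\sigma\to0}\,(\sigma,1)\cdot C,\qquad \limm C=\lim_{\tau\to0}\,(1,\tau)\cdot C.\]

\begin{theorem}\label{thm_main}
Every $\CF\in D(E)$ has canonical cycles $CC_r(\CF)$ on $T^*E$, indexed by the real numbers $r\in[0,1]$, of dimension $\dim E$ and with coefficients in $\ZZ[1/p]$, with the following properties.\\
1) $CC_0(\CF)=CC(\CF)$ and $CC_r(\CF)=CC_{1-r}(F\CF)$. In particular, $CC_1(\CF)=CC(F\CF)$.\\
2) $CC_r$ is additive, and is effective on perverse sheaves. If $r=a/(a+b)$ with integers $a,b\geq0$, then $CC_r(\CF)$ is stable under the subgroup $\{(c^a,c^b)\}$ of $T$.\\
3) There are rational numbers $0=r_0<r_1<\dots<r_m=1$ such that, for $r_j<r<r_{j+1}$, the cycle $CC_r(\CF)$ is biconic and
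\[\limp CC_{r_j}(\CF)=CC_r(\CF)=\limm CC_{r_{j+1}}(\CF).\]
\end{theorem}

The cycles are defined directly from $\CF$ by a Milnor formula (Definition \ref{def_CCr}). To state the consequences we need two terms, the second of which comes from \cite[1.3]{Zho}.

\begin{definition}[breaks, F-good]
A \underline{break} of $\CF$ is an $r\in[0,1]$ for which $CC_r(\CF)$ is not biconic. We call $\CF$ \underline{F-good} when $CC(\mathcal P)=CC(F\mathcal P)$ for all its irreducible perverse constituents $\mathcal P$.
\end{definition}

Thus the breaks are rational and finite in number. Their effects can never cancel:

\begin{theorem}\label{thm_good}
Let $\CF\in D(E)$ be perverse.\\
1) $\limp CC(\CF)=\limm CC(F\CF)$ if and only if $\CF$ has no break in $(0,1)$.\\
2) The following are equivalent: $CC(\CF)=CC(F\CF)$; $\CF$ is F-good; $\CF$ has no break.
\end{theorem}

\begin{corollary}\label{cor_mon}
Theorem \ref{thm_zhou} holds for monodromic sheaves on any vector bundle over a smooth variety.
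\end{corollary}

On a vector space, the criterion can be put in classical terms which involve $\CF$ alone. For a linear subspace $A\subseteq V$ of dimension $i$, and for $y\in V$, $w\in V'$, put
\[e(A,y,w)=(-1)^{d-i}\chi_c(y+A,\CF\OX\CL(w)).\]
Let $e_i$ be its value for general $(A,y,w)$. Let $\gamma_i$ be the intersection number of $\limp CC(\CF)$ with the product of general affine subspaces of $V$ and $V'$, of dimensions $i$ and $d-i$ respectively.

\begin{theorem}\label{thm_num}
Let $\CF\in D(V)$ be perverse.\\
1) $e_i\geq\gamma_i$ for $0\leq i\leq d$. Equality holds for all $i$ if and only if $\CF$ has no break in $(0,1)$.\\
2) $CC(F\CF)=\limp CC(\CF)$ if and only if the following condition holds:
\begin{itemize}
\item[$(*)$] for each $i$, for general $(A,w)$, and for every $\lambda\in k^\X$, one has $e(A,y,\lambda w)=\gamma_i$ for general $y$.
\end{itemize}
3) $\CF$ is F-good if and only if $SS(\CF)$ is biconic and $(*)$ holds.
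\end{theorem}

For $d=1$, $(*)$ says that the slopes at infinity are $<1$ (compare \cite[2.12]{Zho}). For $d>1$ it is not enough to impose this along each orbit (Example \ref{ex}). Here is a large class of non-monodromic sheaves, with wild ramification allowed, for which we obtain $CC(F\CF)$ explicitly.

\begin{corollary}\label{cor_hyp}
Suppose $\CF\in D(V)$ extends to a sheaf $\overline\CF$ on $\PP(V\oplus k)$ for which the hyperplane at infinity is properly $SS(\overline\CF)$-transversal.\footnote{That is, $SS(\overline\CF)$ contains no non-zero conormal vector of the hyperplane and has no component lying over it. For any given sheaf on a projective space, a general hyperplane has this property.} Then $CC(F\CF)=\limp CC(\CF)$.
\end{corollary}

The intuition behind the proof is that $\CF$ behaves like an oscillating function whose phase traces out a non-conic variety in $T^*E$. The cycle $CC(\CF)$ is the shape of this variety for large $\eta$, and $CC(F\CF)$ is its shape for large $v$. Over a valued field with a small parameter $t$, we can look at the intermediate scales $|v|\sim|t|^{-r}$, $|\eta|\sim|t|^{r-1}$. At a fixed scale, the Fourier transform is governed by stationary phase. The dependence on $r$ is controlled by nearby cycles over a blown-up plane.

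The closest earlier results are Theorem \ref{thm_zhou} and, for arbitrary sheaves on the line, Laumon's stationary phase principle \cite{Lau}. We know of no earlier comparison of the two cycles for general \'etale sheaves in higher dimension. The recent microlocal construction of $SS$ and $CC$ by Saito, Xiong and Yang \cite{SXY} also combines nearby cycles with the Fourier transform, but it is not used here. The model for $CC_r$ comes from D-modules: Laurent's slopes \cite{Lar} and the Gr\"obner fan \cite{ACG}. For characteristic cycles of Fourier transforms of D-modules, see \cite{IT,Tak,KT}. The construction at a fixed scale is only a tool for us. It is patterned on Beilinson \cite{Bei} and Saito \cite{Sai}. The use of Laumon's local transform to express the Milnor formula appears in Abe's work \cite[\S6]{Abe}. The calculus of \S\ref{sec_prelim} imitates $p$-adic wave front sets \cite{Hei}, and Fourier transforms on Berkovich spaces go back to Ramero \cite{Ram}.

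In \S\ref{sec_prelim}, we set up this calculus. In \S\ref{sec_scale}, we treat a fixed scale. In \S\ref{sec_proof}, we prove Theorem \ref{thm_main}, and in \S\ref{sec_good}, the remaining statements. The Appendix lists the results we quote, labelled (N1)--(N5), (A1)--(A2) and (C1)--(C3), and treats rational coefficients.

\subsection*{Conventions}
The coefficient field $\Lambda$ is a finite extension of $\mathbf F_\ell$ or of $\mathbf Q_\ell$, or is $\overline{\mathbf Q}_\ell$, where $\ell\neq p$. In \S\S\ref{sec_prelim}--\ref{sec_good} it is finite, and the other cases are deduced in \S\ref{sec_rat}. We write $D(Y)=D^b_c(Y,\Lambda)$ and call its objects sheaves. Functors are derived and Tate twists are omitted. We fix a non-trivial $\psi:\ZZ/p\to\Lambda^\X$, write $\CL(f)$ for the Artin--Schreier sheaf of a function $f$, and put $F\CF=pr'_!(pr^*\CF\OX\CL(\langle v,w\rangle))[d]$. The graph of $df$ is denoted by $\Gamma_f$. ULA stands for universally locally acyclic.

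Let $\Omega_0=k((t^{\RR}))$ be the field of Hahn series, with $|t|<1$ and ring of integers $O_0$. It is complete and algebraically closed. A \underline{test field} is a complete algebraically closed real-valued extension $\Omega$ of $\Omega_0$. Its ring of integers, maximal ideal and residue field are $O$, $\mm$ and $\kappa$. A bar denotes reduction modulo $\mm$, and $\Psi:D(Y_\Omega)\to D(Y_\kappa)$ is the nearby cycle functor. The letter $\hbar$ denotes an element of $\Omega_0$ with $0<|\hbar|<1$.

\section{Preliminaries on oscillatory integrals}\label{sec_prelim}
Analytic spaces are those of Berkovich, and their points are taken with values in arbitrary test fields. A sheaf and its analytification are denoted by the same letter. By (A1), $\RGc$ can be computed one variable at a time, and an open or closed locus where the inner step gives zero can be discarded. We call this integrating over that variable. Polydiscs are centred at $0$ unless stated otherwise, so they are groups.

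\begin{lemma}\label{lem_average}
Let $D$ be an open or closed polydisc, $U\subseteq\AAA^n$ an analytic domain with $U+D=U$, and $\CH$ a sheaf on $U$. If $\RGc(y+D,\CH)=0$ for every point $y$ of $U$, then $\RGc(U,\CH)=0$.
\end{lemma}

\begin{proof}
Pull $\CH$ back along the sum map $U\X D\to U$. Integrating over $D$ shows that the pullback has $\RGc=0$. The automorphism $(y,u)\mapsto(y+u,u)$ identifies this complex with $\RGc(U,\CH)\OX\RGc(D,\Lambda)$, which is a shift of $\RGc(U,\CH)$.
\end{proof}

\begin{lemma}\label{lem_linear}
1) If $|g|<1$ at every point, then $\CL(g)$ is trivial.\\
2) If $\eta$ is a linear form with $|\eta|\geq1$ at some point of a polydisc $D$, then $\RGc(D,\CL(\eta))=0$.
\end{lemma}

\begin{proof}
1) The series $-\sum_{i\geq0}g^{p^i}$ solves $z^p-z=g$.

2) By the K\"unneth formula we may assume $D$ is a disc. It contains the closed disc $\{|\eta|\leq1\}$. On each translate of the latter, the cohomology is $R\Gamma(\AAA^1_\kappa,\CL(x))=0$, by (A2). Apply Lemma \ref{lem_average}.
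\end{proof}

\begin{lemma}\label{lem_negl}
Let $\CG$ be a sheaf on the open unit polydisc $D\subseteq\AAA^n$ over a test field. Let $D'$ be an open polydisc with radii $\epsilon_i\in(|\hbar|,1)$. The following conditions, each imposed over all larger test fields, are equivalent.\\
a) $\RGc(D,\CG\OX\CL(\eta x/\hbar))=0$ for all $\eta\in\mm^n$.\\
b) $\RGc(y+D',\CG\OX\CL(\eta x/\hbar))=0$ for all $y,\eta\in\mm^n$.\\
c) $\RGc(D,\CG\OX\CL(f/\hbar))=0$ for all $f\in O[[x]]$ with $d\bar f(0)=0$.
\end{lemma}

\begin{proof}
Assume a). Let $P$ be the closed polydisc with radii $|\hbar|/\epsilon_i<1$. On $D\X P$, with coordinates $(x,\theta)$, consider $\CG(x)\OX\CL((\eta x+\theta(x-y))/\hbar)$. Integrating over $x$ first gives $0$. By Lemma \ref{lem_linear}, integrating over $\theta$ first gives the complex in b). So a) implies b). The converse is Lemma \ref{lem_average}. In particular, b) does not depend on $D'$.

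Now take all $\epsilon_i<|\hbar|^{1/2}$. For $f$ as in c) and $y\in\mm^n$, we have $df(y)\in\mm^n$ and
\begin{equation}\label{eq_taylor}
|f(x)-f(y)-df(y)(x-y)|<|\hbar|\quad\text{on }y+D'.
\end{equation}
So b) implies c), by Lemmas \ref{lem_linear}.1 and \ref{lem_average}. Clearly c) implies a).
\end{proof}

Let $Y$ be a smooth $k$-variety of pure dimension $n$. The tube $\tube y$ of $y\in Y(\kappa)$ is the analytic space of points which reduce to $y$. \'Etale coordinates centred at a lift of $y$ identify it with the open unit polydisc. By a test function on $\tube y$ we mean an element of $O[[x]]$.

\begin{definition}[negligible points]
A sheaf $\CG\in D(Y_{\Omega_0})$ is \underline{negligible} at $(y,\xi)\in T^*Y(\kappa)$ if, over all larger test fields, $\RGc(\tube y,\CG\OX\CL(f/\hbar))=0$ for all test functions $f$ with $d\bar f(y)=\xi$. We let $SS^\hbar(\CG)$ be the smallest closed subset of the $k$-variety $T^*Y$ outside which $\CG$ is negligible at all points, over all test fields.
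\end{definition}

Equivalently, $\CG\OX\CL(f/\hbar)$ satisfies the conditions of Lemma \ref{lem_negl} for one such $f$. If $f$ is a regular function on $Y_O$, then (A2) gives
\begin{equation}\label{eq_supp}
\operatorname{supp}\Psi(\CG\OX\CL(f/\hbar))\subseteq\{y: d\bar f(y)\in SS^\hbar(\CG)\}.
\end{equation}
At an isolated point $y$ of the right side, the stalk of this complex is $\RGc(\tube y,\CG\OX\CL(f/\hbar))$.

We also need a supply of functions. Suppose $Y$ is closed in $\AAA^m$. Let $W$ be the affine space of polynomials of degree $\leq N$, where $N\geq3$. The map $\delta:Y\X W\to T^*Y$, $(y,f)\mapsto df(y)$, is a bundle of affine spaces.

\begin{lemma}\label{lem_test}
Let $C\subseteq T^*Y$ be closed.\\
1) If $\dim C\leq n$, then for any geometric point $(y,\xi)$ of $T^*Y$ there is an $f\in W$ with $df(y)=\xi$ and $\Gamma_f\cap C$ finite.\\
2) If $C$ is irreducible and $\dim C\geq n$, then $\delta^{-1}C\to W$ is dominant, with generic fibre of dimension $\dim C-n$.
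\end{lemma}

\begin{proof}
1) Let $y'\neq y$, and let $l$ be affine linear with $l(y)=0$ and $l(y')=1$. For $g$ affine linear, $l^2g$ has differential zero at $y$, and its differential at $y'$ is arbitrary. Let $W_\xi=\{f:df(y)=\xi\}$. It follows that the pairs $(y',f)\in(Y-y)\X W_\xi$ with $df(y')\in C$ form a set of dimension $\leq\dim W_\xi$. So a general $f\in W_\xi$ works.

2) $\delta^{-1}C$ is irreducible of dimension $\dim W+\dim C-n$. To prove dominance we may shrink $C$ to dimension $n$. Then 1) provides a finite non-empty fibre.
\end{proof}

Consequently, an $n$-cycle $C$ is determined by its local intersection numbers $(C,\Gamma_f)_y$ at isolated intersections. It is also determined by the single $0$-cycle $C\cdot\Gamma_\ff$, for $\ff$ a geometric generic point of $W$ over a field of definition of $C$. Indeed, $\Gamma_\ff$ meets every component and misses their pairwise intersections.

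\section{The case of a fixed scale}\label{sec_scale}
In this section $\hbar$ is fixed, and $Y$ is smooth of pure dimension $n$.

\begin{proposition}\label{prop_cycle}
Let $\CG\in D(Y_{\Omega_0})$.\\
1) $\dim SS^\hbar(\CG)\leq n$.\\
2) There is a unique $n$-cycle $CC^\hbar(\CG)$ on $SS^\hbar(\CG)$, with coefficients in $\ZZ[1/p]$, such that
\begin{equation}\label{eq_milnor}
\chi\,\RGc(\tube y,\CG\OX\CL(f/\hbar))=(CC^\hbar(\CG),\Gamma_{\bar f})_y.
\end{equation}
Here $f$ is any regular function on $U_O$, for $U\subseteq Y$ affine open and $\Omega$ any test field, and $y\in U(\kappa)$ is at most an isolated point of $\Gamma_{\bar f}\cap SS^\hbar(\CG)$.\\
3) $CC^\hbar$ is additive. If $\CG$ is perverse, then $CC^\hbar(\CG)$ is effective with support $SS^\hbar(\CG)$.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{lem_test}. For the same reason, cycles constructed on different affine opens, or with different degree bounds $N$, agree. So we may assume that $Y\subseteq\AAA^m$ and consider only $f\in W(O)$.

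Let $\Omega_1$ be the completed algebraic closure of $\Omega_0(W)$ for the Gauss norm. Its residue field $L$ is an algebraic closure of $k(W)$. Let $\ff$ be the tautological function, and put $\CN=\Psi(\CG\OX\CL(\ff/\hbar))\in D(Y_L)$.

\underline{Step 1}: $\CN$ has finite support. Let $u$ be a linear form on $\AAA^m_k$. The substitution $\ff\mapsto\ff+\hbar u$ is an isometry of $\Omega_0(W)$ over $\Omega_0$, trivial on the residue field. Extend it to $\Omega_1$. Every automorphism of $L/k(W)$ lifts to an isometry of $\Omega_1$ over $\Omega_0(W)$, so the extension can be taken to be trivial on $L$. Transport of structure gives $\CN\cong\CN\OX\CL(u)$.

Suppose the support is infinite. Then some $\CH^q(\CN)$ becomes constant and non-zero on a smooth connected curve $C$ mapping non-constantly to $Y_L$. Hence every $\CL(u)$ is trivial on $C$. Take a coordinate $x_i$ which is non-constant on $C$. The finite extension $L(C)/L(x_i)$ then splits $z^p-z=\lambda x_i$ for all $\lambda\in k$. This is impossible, since these equations generate an infinite extension.

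\underline{Step 2}: a criterion for local acyclicity. Let $\CA$ be the extension by zero of $\CG\OX\CL(\ff/\hbar)$ from $(Y\X W)_{\Omega_0}$ to $(Y\X W)_{O_0}$. Let $Z$ be closed in the special fibre $Y\X W$, and let $S$ be an affine scheme over $W_{O_0}$. We claim that $\CA$ is ULA over $S$ outside $Z$ if and only if $\Psi(\CG\OX\CL(f/\hbar))$ is supported on $Z_{\bar f}$, for all test fields and all $f\in W(O)$ factoring through $S$.

Indeed, apply (N2) to a rank one valuation ring over $S$. If $\hbar$ vanishes in it, then $\CA$ pulls back to $0$. If $\hbar$ is a unit, the pullback comes from the field $\Omega_0$ up to a rank one local system, so it is ULA. Otherwise the completed fraction field is a test field. As $\CA$ vanishes on the special fibre, the condition in (N2) is then the stated one.

\underline{Step 3}: proof of 1). Let $Z_0\subseteq Y\X W$ be the closure of the image of $\operatorname{supp}\CN$. Let $S$ be the localisation of $W_{O_0}$ at the generic point of its special fibre. Any $f\in W(O)$ factoring through $S$ is the image of $\ff$ under an embedding $\Omega_1\to\Omega$. So $\CA$ is ULA over $S$ outside $Z_0$, by Step 2. By (N2), this spreads to a neighbourhood of that generic point.

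We obtain a dense open $W^\circ\subseteq W$ such that $\Psi(\CG\OX\CL(f/\hbar))$ is supported on $Z_{0,\bar f}$ whenever $\bar f\in W^\circ$. Apply this to the functions $f+\eta x$, where $\eta\in\mm^n$ and $x$ consists of $n$ linear coordinates which are \'etale at a given point. By (A2) and Lemma \ref{lem_negl}.a, $\CG$ is negligible on the open set $\delta((Y\X W^\circ)-Z_0)$. Thus $\delta^{-1}SS^\hbar(\CG)\subseteq Z_0$ over $W^\circ$. Step 1 and Lemma \ref{lem_test}.2 now give 1).

\underline{Step 4}: proof of 2). Put $Z=\delta^{-1}SS^\hbar(\CG)$. Let $C$ be an $n$-dimensional component of $SS^\hbar(\CG)$. The points $z$ of the geometric generic fibre of $\delta^{-1}C\to W$ are Galois conjugate, so $\chi(\CN_z)$ does not depend on $z$. The number $(C,\Gamma_{\bar\ff})_z$ is the inseparable degree of $\delta^{-1}C\to W$. We give $C$ the coefficient $\chi(\CN_z)/(C,\Gamma_{\bar\ff})_z$. Then \eqref{eq_milnor} holds for $\ff$.

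Let $(y,f)$ be as in 2). By \eqref{eq_supp} and Step 2, $\CA$ is ULA over $W_{O_0}$ outside $Z$. Moreover $Z$ is quasi-finite over the base near $(y,\bar f)$. So (N4) applies. Let $u$ be a geometric generic point of $W_{O_0}$. We use the triangle of (N4) for two choices of the intermediate point $s'$.

First take $s'=f\in W(\Omega)$. No point of $Z$ lies over it, so $\Psi_{y\leftarrow u}\cong\Psi(\CG\OX\CL(f/\hbar))_y$. Next take for $s'$ the geometric generic point of the special fibre. Then $\Psi_{y\leftarrow s'}=0$, since $\CA$ vanishes on that fibre. So $\Psi_{y\leftarrow u}\cong\bigoplus_z\CN_z$, where $z$ runs over the points of $Z$ above $s'$ which specialise to $(y,\bar f)$. By conservation of intersection numbers,
\[\chi\,\Psi(\CG\OX\CL(f/\hbar))_y=\sum_z(CC^\hbar(\CG),\Gamma_{\bar\ff})_z=(CC^\hbar(\CG),\Gamma_{\bar f})_y.\]

\underline{Step 5}: proof of 3). Additivity follows from that of $\chi(\CN_z)$. If $\CG$ is perverse, then $\CN$ is perverse with finite support, so $\chi(\CN_z)\geq0$. Let $(y,\xi)$ lie outside the support of $CC^\hbar(\CG)$. Choose $\bar f$ with $d\bar f(y)=\xi$ and $\Gamma_{\bar f}\cap SS^\hbar(\CG)$ finite. For every lift $f$, the complex $\RGc(\tube y,\CG\OX\CL(f/\hbar))$ lies in degree $0$ and has Euler characteristic $0$, so it vanishes. By Lemma \ref{lem_negl}.a, $\CG$ is negligible at $(y,\xi)$.
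\end{proof}

\begin{proposition}\label{prop_classical}
1) If $\CF\in D(Y)$, then $CC^\hbar(\CF_{\Omega_0})=CC(\CF)$ and $SS^\hbar(\CF_{\Omega_0})\subseteq SS(\CF)$.\\
2) Let $pr:Y\X\AAA^e\to Y$ be the projection, and let $\mathbf 0\subseteq T^*\AAA^e$ be the zero section. For $\CG\in D(Y_{\Omega_0})$, we have $SS^\hbar(pr^*\CG)\subseteq SS^\hbar(\CG)\X\mathbf 0$ and $CC^\hbar(pr^*\CG)=(-1)^eCC^\hbar(\CG)\X\mathbf 0$.
\end{proposition}

\begin{proof}
1) Let $f$ be a function over $k$ whose graph meets $SS^\hbar(\CF_{\Omega_0})\cup SS(\CF)$ in a finite set. Let $y\in Y(k)$, and assume, as we may, that $f(y)=0$. Let $\CM$ be the direct image of $\CF$ along the map of strict localisations $Y_{(y)}\to\AAA^1_{(0)}$. By (N3), its formation commutes with the base change $\AAA^1_{O_0}\to\AAA^1$. The projection formula then gives
\[\Psi(\CF\OX\CL(f/\hbar))_y\cong\Psi(\CM\OX\CL(z/\hbar))_0.\]
By (N5), the Euler characteristic of the right side is $-\operatorname{dimtot}\Phi_f(\CF)_y$. By (C1) this equals $(CC(\CF),\Gamma_f)_y$, so the cycles agree. For perverse $\CF$ the supports then agree, by Proposition \ref{prop_cycle}.3 and (C2). The inclusion for general $\CF$ follows from (C2), since negligibility is stable under cones.

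2) For the inclusion, test with linear functions, using the K\"unneth formula and Lemmas \ref{lem_negl}.a and \ref{lem_linear}.2. For the cycle, apply \eqref{eq_milnor} to $f(y)+\sum_iw_i^{p+1}$. Both Euler characteristics and intersection numbers are multiplicative, and the constant sheaf on $\AAA^e$ is covered by 1).
\end{proof}

For $\CG\in D(E_{\Omega_0})$, put $F^\hbar\CG=pr'_!(pr^*\CG\OX\CL(\langle v,w\rangle/\hbar))[d]$.

\begin{proposition}\label{prop_fourier}
$CC^\hbar(F^\hbar\CG)=CC^\hbar(\CG)$.
\end{proposition}

\begin{proof}
We may assume that $X$ is affine and $E=X\X V$. Let $(x_0,w_0)\in E'(\kappa)$, and let $g$ be a test function on its tube. Put $v_0=-\partial_w\bar g(x_0,w_0)$ and $\phi=g(x,w)+\langle v,w\rangle$. By (A1),
\[\RGc(\tube{x_0,w_0},F^\hbar\CG\OX\CL(g/\hbar))\cong\RGc(\tube{x_0}\X V\X\tube{w_0},pr^*\CG\OX\CL(\phi/\hbar))[d].\]
Fix a point $(x,v)$ with $v\notin\tube{v_0}$. Then $\partial_w\phi=v+\partial_wg$ has norm $\geq1$ throughout $\tube{w_0}$. On a polydisc in $\tube{w_0}$ with radii between $|\hbar|$ and $|\hbar|^{1/2}$, we may replace $\phi$ by its affine part, by \eqref{eq_taylor} for $g$. So the integral over $w$ vanishes, by Lemmas \ref{lem_linear} and \ref{lem_average}. Therefore
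\begin{equation}\label{eq_phase}
\RGc(\tube{x_0,w_0},F^\hbar\CG\OX\CL(g/\hbar))\cong\RGc(\tube{x_0,v_0,w_0},pr^*\CG\OX\CL(\phi/\hbar))[d].
\end{equation}

For $C\subseteq T^*E$, the graph $\Gamma_{\bar\phi}$ cuts out on $C\X\mathbf 0\cong C\X V'$ the equations
\[\eta=w,\qquad\xi=\partial_x\bar g(x,w),\qquad -v=\partial_w\bar g(x,w).\]
The first eliminates $w$. The other two are then the equations of $\Gamma_{\bar g}$ on $C$, under $T^*E\cong T^*E'$. So \eqref{eq_phase} and Proposition \ref{prop_classical}.2 show that $SS^\hbar(F^\hbar\CG)\subseteq SS^\hbar(\CG)$. Now take $g$ regular with $\Gamma_{\bar g}\cap SS^\hbar(\CG)$ finite, and apply \eqref{eq_milnor} to both sides of \eqref{eq_phase}. The two signs $(-1)^d$ cancel, so the two cycles have the same local intersection numbers with $\Gamma_{\bar g}$.
\end{proof}

\section{Proof of the main theorem}\label{sec_proof}
For an invertible scalar $\sigma$, write $\CF(v/\sigma)$ for the pullback of $\CF\in D(E)$ by $v\mapsto v/\sigma$. Put $\CF_a=\CF(v/t^a)\in D(E_{\Omega_0})$.

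\begin{definition}\label{def_CCr}
$CC_r(\CF)=CC^t(\CF_r)$.
\end{definition}

The automorphisms $t^s\mapsto t^{\lambda s}$ of $\Omega_0$, for $\lambda>0$, only raise the norm to a power. Hence
\begin{equation}\label{eq_rescale}
CC^{t^{a+b}}(\CF_a)=CC_{a/(a+b)}(\CF)\qquad(a,b\in\RR_{\geq0},\ a+b>0).
\end{equation}
For a complex $\CN$ with finite support, put $[\CN]=\sum_y\chi(\CN_y)[y]$. Let $c,c'\in O^\X$, and let $f$ be a regular function such that $\Gamma_{\bar f}$ meets $(\bar c,\bar c')\cdot SS^t(\CF_r)$ in a finite set. Formula \eqref{eq_milnor} for the function $f(x,cv)/cc'$ gives
\begin{equation}\label{eq_units}
\Big[\Psi\Big(\CF\big(v/(ct^r)\big)\OX\CL\big(f/(cc't)\big)\Big)\Big]=\big((\bar c,\bar c')\cdot CC_r(\CF)\big)\cdot\Gamma_{\bar f}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_main}]
1) The first equality is Proposition \ref{prop_classical}.1. A change of variables gives $F^t(\CF_r)\cong(F\CF)_{1-r}$, so the second is Proposition \ref{prop_fourier}.

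2) Additivity and effectivity are Proposition \ref{prop_cycle}.3. A homomorphism $u:\RR\to k^\X$ defines an isometry $t^s\mapsto u(s)t^s$ of $\Omega_0$. By transport of structure and \eqref{eq_units}, $CC_r(\CF)$ is fixed by $(u(r),u(1-r))$. The group $k^\X$ is divisible. So these elements give all $(c^a,c^b)$ when $r=a/(a+b)$, and all of $T(k)$ when $r$ is irrational.

3) It suffices to find a partition for which the first equality holds. Indeed, $CC_r(\CF)$ is then constant on each open interval, and it is biconic there because the interval contains irrational numbers. So the equality survives refining the partition. The same statement for $F\CF$, together with 1), gives the second equality. By refinement again, we may assume that $X$ is affine and $E$ is trivial.

Choose $W$ for $Y=E$. Let $L$ be an algebraic closure of $k(W)$, and $\ff\in W(L)$ the generic point. Let $S=\operatorname{Spec}L[\sigma,\tau]$. Let $\CA$ be the extension by zero to $E\X S$ of
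\[\CF(v/\sigma)\OX\CL(\ff/\sigma\tau).\]
By (N3), there is a modification $S'\to S$ over which the nearby cycles of $\CA$ commute with all base changes. We may take $S'$ normal and projective over $S$. It is then the closure of the graph of a rational map $[g_0:\dots:g_q]$, with $g_i\in L[\sigma,\tau]$.

Give $\sigma$ weight $r$ and $\tau$ weight $1-r$. Let $0=r_0<\dots<r_m=1$ be rational numbers which include every $r\in[0,1]$ at which two distinct monomials occurring among the $g_i$ have equal weight. Fix $j$. For $r_j<r<r_{j+1}$ there is a unique such monomial $\mu$ of least weight, and it does not depend on $r$. The coefficients of $\mu$ in $g_0,\dots,g_q$ define a point $s\in S'(L)$ above the origin.

Let $c$ be an indeterminate, $\kappa$ an algebraic closure of $L(c)$, and $\Omega=\kappa((t^\RR))$. For $0\leq r<1$, the substitution $\sigma=ct^r$, $\tau=t^{1-r}$ defines a dominant map $\pi_r:\operatorname{Spec}O\to S'$. Put $\CN_r=\Psi(\pi_r^*\CA)$. The function $\ff$ is generic over $k(c)$. So $\CN_r$ has finite support, and \eqref{eq_units} gives
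\begin{equation}\label{eq_Nr}
[\CN_r]=\big((c,1)\cdot CC_r(\CF)\big)\cdot\Gamma_\ff.
\end{equation}
For $r_j<r<r_{j+1}$, the map $\pi_r$ sends the closed point to $s$.

Now consider $r_j$. Choose a valuation ring $O'$ of $\kappa$ which contains $L$ and has $c$ in its maximal ideal. Its residue field is $L$. Its preimage $O^+\subseteq O$ is a valuation ring of $\Omega$, and $\pi_{r_j}$ extends to $\operatorname{Spec}O^+$. This valuation orders monomials first by their $r_j$-weight and then by their degree in $\sigma$. On our finite set of monomials, this is the order given by weights slightly above $r_j$. So the closed point of $\operatorname{Spec}O^+$ also maps to $s$.

Let $\CN^+\in D(E_L)$ be the nearby cycles of $\CA$ over $O^+$. We compute $[\CN^+]$ in two ways. By (N1), $\CN^+=\Psi_{O'}(\CN_{r_j})$. So $\CN^+$ has finite support, and $[\CN^+]$ is the specialisation of $[\CN_{r_j}]$ at $c=0$. The generic graph $\Gamma_\ff$ meets the limit of each component of $CC_{r_j}(\CF)$ in a finite set, and specialisation commutes with intersection \cite[\S\S10.1, 11.1]{Ful}. Hence
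\[[\CN^+]=(\limp CC_{r_j}(\CF))\cdot\Gamma_\ff.\]

On the other hand, let $r_j<r<r_{j+1}$. By the choice of $S'$, the stalks of both $\CN_r$ and $\CN^+$ at a geometric point $y$ of $E_L$ are $\Psi_{(y,s)\leftarrow u}$, with $u$ a geometric generic point of $S'_{(s)}$. The choice of $u$ does not matter, as $S'$ is normal. So $[\CN_r]=[\CN^+]_\kappa$.

By \eqref{eq_Nr} and the remark after Lemma \ref{lem_test}, we obtain $(c,1)\cdot CC_r(\CF)=\limp CC_{r_j}(\CF)$. The right side is fixed by $(c,1)$, so it equals $CC_r(\CF)$.
\end{proof}

\section{F-good sheaves}\label{sec_good}
\subsection{Breaks do not cancel}
Let $\alpha$ and $\beta$ be the characters $\sigma$ and $\tau$ of $T$, written additively. Let $T$ act on an affine space $\AAA$ over a field, each coordinate having weight $\alpha$, $\beta$ or $\alpha+\beta$. A $T$-stable subvariety $Z$ has a class $[Z]_T$ in the equivariant Chow ring $\ZZ[\alpha,\beta]$, namely its multidegree. This polynomial is non-zero and has non-negative coefficients \cite[\S8.5]{MS}.

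\begin{lemma}\label{lem_degree}
Let $a,b>0$ be coprime. Let $Z\subseteq\AAA$ be an irreducible subvariety which is stable under $\{(c^a,c^b)\}$ but not under $T$. Then
\[[\limp Z]_T-[\limm Z]_T=(b\alpha-a\beta)P,\]
where $P$ is a non-zero polynomial with non-negative coefficients.
\end{lemma}

\begin{proof}
The character $\nu=\sigma^b\tau^{-a}$ has kernel $\{(c^a,c^b)\}$. Let $\tilde Z\subseteq\AAA\X\PP^1$ be the closure of $\{(gz,\nu(g)):g\in T,z\in Z\}$. Its fibres over $0$ and $\infty$ have cycles $\limp Z$ and $\limm Z$. The coordinate of $\PP^1$ is a semi-invariant rational function on $\tilde Z$ of weight $b\alpha-a\beta$. So its divisor has class $(b\alpha-a\beta)[\tilde Z]_T$. Now push forward to $\AAA$. As $Z$ is not $T$-stable, $\tilde Z\to\overline{TZ}$ is generically finite. So $P$ is a positive multiple of $[\overline{TZ}]_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_good}]
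1) By Theorem \ref{thm_main},
\[\limm CC(F\CF)-\limp CC(\CF)=\sum_{r,Z}m_{r,Z}\,(\limp Z-\limm Z).\]
Here $r$ runs over the breaks in $(0,1)$, $Z$ runs over the non-biconic components of $CC_r(\CF)$, and $m_{r,Z}>0$. We must show that a non-empty sum of this kind is non-zero.

Among the images in $X$ of the generic points of the $Z$, choose one, $x$, whose closure has maximal dimension. Keep only those components of the sum whose generic point lies over $x$. Only the $Z$ with generic point over $x$ contribute. Their limits may be computed in the fibre of $T^*E\to X$ at $x$. This fibre is an affine space over $k(x)$, with coordinates $v,\eta,\xi$ of weights $\alpha,\beta,\alpha+\beta$. By Lemma \ref{lem_degree}, the class of each contribution is positive at $\beta=1$, $\alpha\gg0$. So the sum is non-zero.

2) If there is no break, then $CC_r(\CF)$ is constant on $[0,1]$, so $CC(\CF)=CC(F\CF)$. Conversely, this equality makes both cycles biconic. So $0$ and $1$ are not breaks, and 1) excludes the others. Finally, by additivity and effectivity, the breaks of $\CF$ are those of its irreducible constituents. So $\CF$ has no break exactly when it is F-good.
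\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_mon}]
The cohomology sheaves of a monodromic $\CF$ are isomorphic to their pullbacks by all homotheties (\cite[3.2]{Ver}; cf. the proof of \cite[2.4]{Zho}). The same is then true of each $\mathcal P={}^p\CH^i(\CH^j(\CF))$. By \eqref{eq_units}, $CC_r(\mathcal P)$ is stable under all $(c,c^{-1})$. These elements and the $(c^a,c^b)$ generate $T$ when $a+b>0$. So $\mathcal P$ has no break, and is F-good. Every constituent of $\CF$ occurs in some $\mathcal P$, so $\CF$ is F-good. As $F$ is a perverse t-exact equivalence, both equalities follow by additivity and (C2).
\end{proof}

\subsection{The criterion on a vector space}
From now on $E=V$. For a biconic $d$-cycle $C$, write $[C]_T=\sum_ic_i(C)\alpha^i\beta^{d-i}$. The $c_i(C)$ are the bidegrees of the closure of $C$ in $\PP^d\X\PP^d$, so $\gamma_i=c_i(\limp CC(\CF))$. We repeatedly use Kleiman's theorem that a general translate of a subvariety of a homogeneous space meets a given subvariety in at most the expected dimension.

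\begin{lemma}\label{lem_miss}
Let $C$ be a biconic $d$-cycle, and let $(A,y,w)$ be general with $\dim A=i$. Then $C$ misses the three sets
\[(A-0)\X(w+A^\perp),\qquad(y+A)\X(A^\perp-0),\qquad(A-0)\X(A^\perp-0).\]
Whenever it misses them, $C$ meets $(y+A)\X(w+A^\perp)$ in a finite set, with total multiplicity $c_i(C)$.
\end{lemma}

\begin{proof}
The group $GL(V)\ltimes V'$ is transitive on $(V-0)\X V'$. So the first intersection is finite. It is stable under scaling $v$, hence empty. The second case is symmetric. The third set lies in the $GL(V)$-orbit $\{v\neq0,\ \eta\neq0,\ \langle v,\eta\rangle=0\}$, of dimension $2d-1$. So its intersection with $C$ has dimension $\leq1$. As $T$ acts freely on this intersection, it is empty.

For the last assertion, the closures in $\PP^d\X\PP^d$ do not meet at infinity. So the intersection is complete and affine, hence finite, and its degree is $c_i(C)$.
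\end{proof}

The next lemma will detect the break $r=1$.

\begin{lemma}\label{lem_jump}
Let $\CH$ be a perverse sheaf on a $d$-dimensional vector space $U$, with $SS(\CH)$ not biconic. For an affine subspace $\Pi$, let $h(\Pi)$ be the value of $\chi_c(\Pi,\CH\OX\CL(y))$ for general $y\in U'$. Then there is a $j<d$ with the following property. For a general $j$-dimensional linear subspace $B$ and a general $w\in U$, there is a $\lambda\in k^\X$ such that $h(\lambda w+B)$ differs from the generic value of $h$ in dimension $j$.
\end{lemma}

\begin{proof}
Let $Z$ be a non-biconic component of $SS(\CH)$, with projectivisation $\PP Z\subseteq U\X\PP(U')$. The closure $Z^\flat$ of its image in $\PP(U)\X\PP(U')$ has dimension $d-1$. For a flag $B\subset B^+$ of dimensions $j$ and $j+1$, put $\Sigma=\PP(B^+)\X\PP(B^\perp)$. As $j$ varies, these give a basis of the Chow group in dimension $d-1$. So there is a least $j$ for which a general $\Sigma$ meets $Z^\flat$.

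The two $GL(U)$-orbits in $\PP(U)\X\PP(U')$ have dimensions $2d-2$ and $2d-3$. They meet $\Sigma$ in dimensions $d-1$ and $d-2$ respectively. So a general $\Sigma$ misses any given set of dimension $\leq d-2$. Hence, for a general flag, there is a point $(u,[\zeta])\in\PP Z$ with $0\neq u\in B^+$ and $\zeta\in B^\perp$. The minimality of $j$ forces $u\notin B$.

Let $I$ be the variety of triples $(u,[\zeta],B)$ with $(u,[\zeta])\in\PP Z$, $\zeta\in B^\perp$ and $u\notin B$. It is irreducible of dimension $d-1+j(d-1-j)$, which is the dimension of the flag variety. We have shown that the map to the flag $(B,B+ku)$ is dominant, so it is generically finite. It now suffices to show that $h(u+B)$ is not the generic value at a general point of $I$.

Choose in addition a general $B^+\supset B$, and put $\Pi=u+B^+$. We claim that the pair $(B,\Pi)$ is general. Indeed, $(u,[\zeta],B,B^+)\mapsto(B,\Pi)$ is a map between irreducible varieties of equal dimension. Over a general linear flag its fibre is finite and non-empty, so it is dominant.

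By Kleiman's theorem for the affine group, $\Pi$ is properly $SS(\CH)$-transversal, and the projection $z:\Pi\to\Pi/B\cong\AAA^1$ has finitely many characteristic points. The restriction $\CH'=\CH|_\Pi[j+1-d]$ is perverse, as $\Pi$ is general. By (C3), $(u,dz)$ lies in the support of $CC(\CH')$. So $\Phi_z(\CH')_u\neq0$, by (C1) and (C2).

For general $y$, the complex $\CM=z_!(\CH'\OX\CL(y))$ is perverse, being a general slice of a fibrewise Fourier transform. Compactify $z$ and apply proper base change. Since $u$ is isolated in the support of the vanishing cycles, $\Phi_z(\CH')_u$ is a direct summand of the vanishing cycles of $\CM$ at $z(u)$. The latter lie in a single degree. So $h(u+B)=\pm\chi(\CM_{z(u)})$ differs from its value on a general fibre of $z$, which is the generic value of $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_num}]
Fix $i$, a general $(A,y,w)$ over $k$, and real numbers $a_0>0$, $b_0\geq0$. On $V\X A^\perp$ over $\Omega_0$, with coordinates $(v,\theta)$, put
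\[\CH=pr^*\CF\OX\CL(\langle t^{-b_0}w+\theta,\ v-t^{-a_0}y\rangle),\qquad Q=\{|t^{a_0}v|\leq1,\ |t^{b_0}\theta|\leq1\}.\]
Integrating over $\theta$ gives
\begin{equation}\label{eq_total}
(-1)^{d-i}\chi_c(V\X A^\perp,\CH)=e(A,t^{-a_0}y,t^{-b_0}w).
\end{equation}
For $a\geq a_0$ and $b\geq b_0$, the substitution $(v,\theta)\mapsto(t^{-a}v,t^{-b}\theta)$ turns $\CH$ into
\begin{equation}\label{eq_scaled}
pr^*\CF_a\OX\CL(\phi/t^{a+b}),\qquad\phi=\langle w_b+\theta,v-y_a\rangle,\quad y_a=t^{a-a_0}y,\quad w_b=t^{b-b_0}w.
\end{equation}
For $C\subseteq V\X V'$, eliminating $\theta$ identifies $\Gamma_{\bar\phi}\cap(C\X\mathbf 0)$, with multiplicities, with
\begin{equation}\label{eq_crit}
C\cap\big((\bar y_a+A)\X(\bar w_b+A^\perp)\big).
\end{equation}
Suppose $r=a_0/(a_0+b_0)$ is not a break, and take $(a,b)=(a_0,b_0)$. The nearby cycles of \eqref{eq_scaled} have finite support, by Lemma \ref{lem_miss}, and they are perverse after the shift $[d-i]$. So (A2), \eqref{eq_milnor}, \eqref{eq_rescale} and Proposition \ref{prop_classical}.2 show that
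\begin{equation}\label{eq_box}
R\Gamma(Q,\CH)\text{ lies in degree }d-i\text{ and has dimension }c_i(CC_r(\CF)).
\end{equation}

\underline{Claim 1}: if $r\in(0,1)$ is not a break, then $c_i(CC_r(\CF))\leq e_i$.

Take $(a_0,b_0)=(r,1-r)$. Write $V=A\oplus V_2$ and $v=(v_1,v_2)$. We may assume $y\in V_2$. Let $\CG$ be the transform $F^t$ of $\CF_r$ along $A$. It is a perverse sheaf on $A'\X V_2$ of generic rank $e_i$. It is lisse outside a hypersurface, whose equation can be taken over $O_0$ with non-zero reduction. So, for general $(w,y)$, its restriction to the tube of $(w|_A,y)$ is $\CM[d]$, with $\CM$ locally constant of rank $e_i$.

Let $D$ be the open polydisc of radius $|t|$ centred at $(w|_A,y)$, and put
\[K=\RGc\big(\{|v_1|\leq1,\ |v_2-y|<|t|\},\ \CF_r\OX\CL(\langle w,v_1\rangle/t)\big).\]
By Lemma \ref{lem_linear}, integrating over $\theta$ gives $R\Gamma(Q,\CH)\cong K$. In the same way, writing out $\CG$ and integrating over the variable in $A'$ gives $\RGc(D,\CG)\cong K[-i]$. So \eqref{eq_box} shows that $c_i(CC_r(\CF))=\dim H^{2d}_c(D,\CM)$. By Poincar\'e duality this is $\dim H^0(D,\CM^\vee)\leq e_i$.

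\underline{Claim 2}: suppose there is no break in $(0,1)$. Let $a_0=1$. Let either $b_0=1$, or $b_0=0$ provided that $1$ is not a break. Then $e(A,t^{-1}y,t^{-b_0}w)=\gamma_i$ whenever $C=\limp CC(\CF)$ misses the three sets of Lemma \ref{lem_miss}.

By \eqref{eq_total} and \eqref{eq_box}, it suffices to show that $\CH$ has $\RGc=0$ on the complement of $Q$. This complement is stable under the polydisc $D=\{|v|<|t|^{-1/2},\ |\theta|<|t|^{1/2}\}$. By Lemma \ref{lem_average}, it suffices to treat $(v,\theta)+D$ for each point $(v,\theta)\notin Q$.

Let $a\geq a_0$ and $b\geq b_0$ be minimal with $|t^av|\leq1$ and $|t^b\theta|\leq1$, and rescale as in \eqref{eq_scaled}. By \eqref{eq_rescale} and Proposition \ref{prop_cycle}.3, $SS^{t^{a+b}}(\CF_a)$ is the support of $C$. If $a>a_0$, then $\bar y_a=0$ and $t^av$ has non-zero reduction. If $b>b_0$, then $\bar w_b=0$ and $t^b\theta$ has non-zero reduction. At least one of these cases occurs. So if the reduction of our point gave a point of \eqref{eq_crit}, that point would lie in one of the three excluded sets.

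Hence \eqref{eq_scaled} satisfies the conditions of Lemma \ref{lem_negl} on the tube containing our point, with $\hbar=t^{a+b}$. The rescaled $D$ has radii $|t|^{a-1/2}$ and $|t|^{b+1/2}$. These lie in $(|\hbar|,1)$, because $a\geq1$ and $b\geq0$. Condition b) of that lemma gives the required vanishing.

We now prove the three statements.

1) Claim 1 for small $r>0$ gives $e_i\geq\gamma_i$. Suppose there is no break in $(0,1)$. For general $(A,y,w)$, the point $(A,t^{-1}y,t^{-1}w)$ lies in the open set on which $e=e_i$, so Claim 2 gives $e_i=\gamma_i$. Otherwise, let $a/(a+b)$ be the first break in $(0,1)$. By Lemma \ref{lem_degree}, crossing it changes the class by $(b\alpha-a\beta)P$, with $P\neq0$ having non-negative coefficients. The highest power of $\alpha$ in this product has a positive coefficient. So some $c_i$ exceeds $\gamma_i$ just after the break, and Claim 1 gives $e_i>\gamma_i$.

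2) By Theorems \ref{thm_main} and \ref{thm_good}.1, $CC(F\CF)=\limp CC(\CF)$ if and only if there is no break in $(0,1]$. Suppose there is none. As $C$ is biconic, the hypothesis of Claim 2 is unchanged when $w$ is replaced by $\lambda w$. So $e(A,t^{-1}y,\lambda w)=\gamma_i$ for general $y$, which gives $(*)$.

Conversely, assume $(*)$. Taking $\lambda=1$ and using 1) excludes breaks in $(0,1)$. Integrating over $A^\perp$ gives
\[\chi_c(w+A^\perp,F\CF\OX\CL(-y))=(-1)^ie(A,y,w).\]
If $1$ were a break, Lemma \ref{lem_jump} for $F\CF$, with $B=A^\perp$, would therefore contradict $(*)$.

3) $SS(\CF)$ is biconic if and only if $0$ is not a break. Combine the proof of 2) with Theorem \ref{thm_good}.2.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_hyp}]
Let $\tilde\CF$ be the pullback of $\overline\CF$ along the smooth map $(V-0)\X\AAA^1\to\PP(V\oplus k)$, $(v,s)\mapsto[v:s]$. By hypothesis, $SS(\tilde\CF)|_{s=0}$ contains no non-zero multiple of $ds$, and its image $C$ in $T^*(V-0)$ is closed and conic, of dimension $\leq d$.

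Let $r>0$. On $V-0$, the sheaf $\CF_r$ is the restriction of $\tilde\CF$ to $s=t^r$. For $v\neq0$ and a test function $f$ on $\tube v$, integrating over $\zeta\in\AAA^1$ gives
\[\RGc(\tube v,\CF_r\OX\CL(f/t))[-2]\cong\RGc\big(\tube{v,0}\X\AAA^1,\ \tilde\CF\OX\CL((f+\zeta(s-t^r))/t)\big).\]
Suppose $d\bar f(v)\notin C$, and fix $\zeta$. If $|\zeta|\leq1$, then $d\bar f+\bar\zeta ds\notin SS(\tilde\CF)$. So the integral over the tube vanishes, by Proposition \ref{prop_classical}.1 with $\hbar=t$. If $|\zeta|>1$, use instead an $\hbar$ with $|\hbar|=|t/\zeta|$. The relevant covector is then a non-zero multiple of $ds$, and the integral vanishes again.

So $SS^t(\CF_r)\subseteq C\cup(0\X V')$. By dimension, every component of $CC_r(\CF)$ is stable under all $(1,\tau)$. By Theorem \ref{thm_main}.2, no rational $r>0$ is a break. Now apply Theorem \ref{thm_main}.3.
\end{proof}

\begin{example}\label{ex}
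Let $p>2$, and let $\CF$ be the extension by zero to $\AAA^2$ of $\CL(v_2/v_1^p)[2]$. On each line through the origin, $\CF$ is lisse away from $0$ and unramified at infinity. It is a direct summand of $\pi_*\Lambda[2]$, for the finite map $\pi(v_1,z)=(v_1,z^p-v_1^{p-1}z)$. So $SS(\CF)$ consists of covectors killed by $d\pi$ \cite[2.2]{Bei}, and lies in $\{\eta=0\}\cup\{v_1=\eta_1=0\}$. Thus $SS(\CF)$ is biconic and $\gamma_2=0$. On the other hand, integrating $\CF\OX\CL(w)$ over $v_2$ leaves the single point $v_1^p=-1/w_2$, so $e_2=1$. Hence $\CF$ has a break in $(0,1)$ and is not F-good.
\end{example}

\section{Appendix: review of nearby cycles, analytic cohomology and characteristic cycles}
\subsection{Nearby cycles}
For a valuation ring $O$ with algebraically closed fraction field, put $\Psi_O=i^*j_*$, where $i$ and $j$ are the inclusions of the special and generic fibres. Morphisms are separated and of finite presentation, and bases are quasi-compact and quasi-separated.

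(N1) \cite[1.7, 1.9]{HS}. The functor $j_*$ identifies sheaves on the generic fibre with ULA sheaves over $O$. The functor $\Psi_O$ preserves constructibility and perversity, and commutes with extension of valued fields. It follows that $\Psi_{O^+}=\Psi_{O'}\Psi_O$ when $O^+$ is the composite of $O$ with a valuation ring $O'$ of its residue field.

(N2) \cite[1.6, 1.8]{HS}. A sheaf $\CA$ is ULA if and only if $i^*\CA\to\Psi_Oj^*\CA$ is an isomorphism after every base change to such an $O$ of rank one. If $\CA$ becomes ULA over a cofiltered limit of affine bases, it does so at a finite stage.

For $Y\to S$, a geometric point $y$ over $s$ and a generisation $u$ of $s$, put $\Psi_{y\leftarrow u}=R\Gamma(Y_{(y)}\X_{S_{(s)}}S_{(u)},\CA)$. Let $\Phi_{y\leftarrow u}$ be the cone of $\CA_y\to\Psi_{y\leftarrow u}$. When these nearby cycles commute with base change, they are computed by $\Psi_O$ for any $O$ realising the specialisation.

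(N3) \cite[main theorem]{Org}. If $S$ is noetherian and integral, then after a modification of $S$ the nearby cycles commute with every base change. In particular, no modification is needed over a smooth curve.

(N4) \cite[6.1]{Org}, \cite[2.8]{Sai}. Suppose $\CA$ is ULA outside a constructible closed subset $Z$ which is quasi-finite over $S$. Then the nearby cycles commute with base change. For specialisations $s\leftarrow s'\leftarrow u$ there is a distinguished triangle
\[\Psi_{y\leftarrow s'}\to\Psi_{y\leftarrow u}\to\bigoplus_{z\in Z_{(y)}\X_{S_{(s)}}s'}\Phi_{z\leftarrow u}\to.\]
The references assume $S$ noetherian. For any affine $S$, the hypotheses descend to a noetherian base by (N2), and the conclusions pull back.

(N5) \cite[2.4.2, 2.4.3]{Lau}. Let $\CM$ be the extension by zero to $\AAA^1_{(0)}$ of a representation $M$ of the inertia group. Then $\Psi(\CM\OX\CL(z/\hbar))_0$ lies in degree $1$ and has dimension $\operatorname{dimtot}M=\operatorname{rk}M+\operatorname{sw}M$. Hence, for any constructible complex $\CM$, its Euler characteristic is $\chi(\CM_0)-\operatorname{dimtot}\CM_{\bar\eta}$.

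\subsection{Analytic cohomology}
(A1) \cite[\S\S5, 7]{Ber93}. Direct images with compact support are compatible with composition, base change, extension of test fields and analytification. They satisfy excision and the projection and K\"unneth formulas, and their stalks are the $\RGc$ of the fibres. Poincar\'e duality holds on open polydiscs. The complex $\RGc(D,\Lambda)$ is $\Lambda$ for a closed disc and $\Lambda[-2]$ for an open disc.

(A2) \cite[\S\S4--5]{Ber94}. Let $Y$ be affine and $\CG\in D(Y_\Omega)$. For an open $U\subseteq Y_\kappa$, the compact domain $\tube U$ of points reducing into $U$ satisfies $R\Gamma(\tube U,\CG)=R\Gamma(U,\Psi\CG)$. Comparing $U=Y_\kappa$ with $U=Y_\kappa-y$ gives $\RGc(\tube y,\CG)=i_y^!\Psi\CG$.

\subsection{Characteristic cycles and rational coefficients}\label{sec_rat}
(C1) \cite[5.9]{Sai}. At an at most isolated characteristic point, $-\operatorname{dimtot}\Phi_f(\CF)_y=(CC(\CF),\Gamma_f)_y$.

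(C2) \cite[1.3, 1.4]{Bei}, \cite[5.14]{Sai}. $SS(\CF)$ is equidimensional of the dimension of the base, and is the union of the singular supports of the irreducible constituents. If $\CF$ is perverse, $CC(\CF)$ is effective with support $SS(\CF)$.

(C3) \cite[7.6]{Sai}. For a properly transversal immersion $\Pi\to Y$ of codimension $c$, $CC(\CF|_\Pi[-c])$ is the push-forward to $T^*\Pi$ of the intersection of $CC(\CF)$ with $T^*Y|_\Pi$.

Now let $\Lambda$ have characteristic zero. Then $CC(\CF)$ is defined as the cycle of the reduction of an integral model \cite[\S5]{UYZ}. Reduction is well defined on Grothendieck groups and commutes with $f^*$, $f_!$ and $\OX$, and (C2) remains true; see \cite[\S5.1]{Zho} and the references there. In particular, reduction commutes with $F$ and preserves the numbers $e(A,y,w)$. We define $CC_r(\CF)$ by reduction as well.

A perverse sheaf has a torsion-free perverse integral model. Its reduction is perverse, and has the same singular support by (C2). Applying the results for finite coefficients to these reductions, and using additivity, gives Theorems \ref{thm_main} and \ref{thm_num} and Corollary \ref{cor_hyp}. The proofs of Theorem \ref{thm_good} and Corollary \ref{cor_mon} use $CC_r$ only through Theorem \ref{thm_main} and its equivariance under homotheties, so they apply unchanged.

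\end{document}
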